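\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Antipodal Paths with One Colour Change\\ and\\
a Borsuk--Ulam Theorem for Median Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feder and Subi conjectured that every red--blue colouring of the edges of the
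hypercube has a path between antipodal vertices with at most one colour change.
We prove this in every dimension for three classes of colourings, and obtain a
sharp Borsuk--Ulam theorem for $1$-Lipschitz maps from the hypercube to median
graphs. The general case of the conjecture is left open.
\end{abstract}

\tableofcontents

\section{Introduction.}

This paper establishes the following cases of a conjecture of Feder and Subi
\cite{FS}, who predicted that its conclusion holds for \emph{every} red--blue
colouring of the edges of the hypercube $Q_n$.

\begin{theorem*}[One colour change]
Let $n\geq 1$, and colour the edges of $Q_n$ red and blue. Assume that at least one
of the following holds.
\begin{enumerate}
\item[(1)] There do not exist three red components and three blue components, no
two of them twins, such that each of the red ones meets each of the blue ones.
\item[(2)] There are sets $S_1,\dots,S_N\subseteq Q_n$, whose edge boundaries are
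blue and pairwise disjoint, such that whenever a red component and a blue component
are disjoint, some $S_a$ separates them.
\item[(3)] Every edge has the same colour as its antipodal edge.
\end{enumerate}
Then some two antipodal vertices are joined by a path with at most one colour
change.
\end{theorem*}

The terms used here have the following meanings.
\begin{itemize}
\item $Q_n=\{0,1\}^n$, and the \emph{antipode} $\bar x$ of $x$ is obtained by
changing every coordinate.
\item A \emph{red component} is the vertex set of a connected component of the
spanning subgraph of red edges. It may be a single vertex. \emph{Blue components}
are defined in the same way.
\item Two components of one colour are \emph{twins} if they meet exactly the same
components of the other colour.
\item The \emph{edge boundary} $\partial S$ consists of the edges with exactly one
end in $S$. The set $S$ \emph{separates} two sets, or two vertices, if it contains
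one and is disjoint from the other.
\end{itemize}
The three cases come from Theorem~\ref{thm:rook}, Theorem~\ref{thm:cuts} and
Lemma~\ref{lem:critical}, respectively; see Section~\ref{sec:main}.
\emph{We do not prove the conjecture in full}, and Remarks~\ref{rem:stop1}
and~\ref{rem:stop2} indicate where our arguments stop.

\medskip
The conjecture was known for colourings with no alternately coloured square
\cite{FS} and, more generally, when the bipartite intersection graph of the red and
blue components has no cycle of length greater than four \cite{Soltesz}. Since
$K_{3,3}$ contains a $6$-cycle, item (1) includes these cases, and it allows cycles
of any length. Item (2) also allows arbitrarily large complete bipartite subgraphs
without twins; see Example~\ref{ex:blocks}. When antipodal edges have
\emph{opposite} colours, the conjecture is equivalent to Norine's conjecture,
recently proved by Wu and Yang \cite{WY}; see also \cite{Dj}. Item (3) is the
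opposite extreme. For arbitrary colourings, Hollom \cite{Hollom} found an antipodal
geodesic with $O(\sqrt n)$ colour changes, answering a question of Leader and Long
\cite{LL}.

The theorem behind item (2) has a metric consequence
(Corollary~\ref{cor:median}): \emph{every $1$-Lipschitz map from $Q_n$ to a finite
median graph sends some antipodal pair into a common cube.} No relation between $n$
and the dimension of the target is required.

Our proofs rest on a chain-level Borsuk--Ulam obstruction, an idea brought to these
problems by Wu and Yang. For item (1) we combine it with an orthogonal decomposition
built from the signed adjacency matrix that Huang used for the sensitivity conjecture
\cite{Huang}. For item (2) we show that a rank inequality must be an equality, and
analyse the equality case.

\section{Preliminaries.}\label{sec:prelim}

We fix the following conventions.
\begin{itemize}
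\item $Q_n$ is ordered coordinatewise, and $|x|:=x_1+\dots+x_n$.
\item For $y\leq z$, the \emph{face} $[y,z]:=\{x:y\leq x\leq z\}$ has dimension
$|z|-|y|$. Its antipodal face is $[\bar z,\bar y]$.
\item A \emph{monotone path} is a path $x^0<x^1<\dots<x^s$ in $Q_n$. Its $i$th
\emph{step} is the edge $x^{i-1}x^i$. The \emph{paths of} $[y,z]$ are the monotone
paths from $y$ to $z$.
\item Chains have coefficients in $\F$. The boundary of a face is the sum of its
facets.
\item $R(x)$ and $B(x)$ are the red and the blue component containing $x$.
\end{itemize}
An antipodal path with at most one colour change exists if and only if
\begin{equation}\label{eq:goal}
R(x)\cap B(\bar x)\neq\emptyset\quad\text{for some }x\in Q_n.
\end{equation}

We will use the basic cancellation of the Freudenthal triangulation. Delete one
vertex, in all possible ways, from all paths of a face. The sequences obtained by
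deleting an inner vertex cancel in pairs, because the two adjacent steps can be
taken in either order. What remains is each path of each facet, exactly once.

\begin{lemma}[Discrete Borsuk--Ulam obstruction]\label{lem:BU}
There are no $\F$-valued functions $\zeta_0,\dots,\zeta_n$, with $\zeta_m$ defined on
the $m$-faces of $Q_n$, such that
\[
\zeta_0(x)+\zeta_0(\bar x)=1,\qquad
\zeta_m(F)+\zeta_m(\bar F)=\sum_{G\text{ facet of }F}\zeta_{m-1}(G)
\]
for all vertices $x$ and all $m$-faces $F$, $1\leq m\leq n$.
\end{lemma}

\begin{lemma}[Critical paths]\label{lem:critical}
Let $v:Q_n\to\R^d\setminus\{0\}$ satisfy $v(\bar x)=-v(x)$. Then there is a monotone
path $x^0,\dots,x^s$, $s\geq1$, such that $v(x^0),\dots,v(x^s)$ have rank exactly $s$
and
\[
\sum_{i=0}^s c_i\,v(x^i)=0\quad\text{for some }c_0,\dots,c_s\geq0
\text{ with }c_0>0,\ c_s>0,\ \sum_i c_i=1.
\]
\end{lemma}

\begin{remark}
We claim no novelty for these lemmas. The first is a standard form of the
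Borsuk--Ulam theorem; compare \cite[Section 3]{WY}. The second is what the argument of
Wu and Yang gives when their vectors $e_a-e_b$ are replaced by arbitrary ones. Both
are proved in Appendix~\ref{app}, following the counting argument of Djaljapayan
\cite{Dj}.
\end{remark}

\section{Rook pairs and the signed adjacency matrix.}

\begin{definition}[Rook pair]
A \emph{rook pair} consists of two functions $\rho,\beta$ on $Q_n$ such that every
edge $xy$ satisfies $\rho(x)=\rho(y)$ or $\beta(x)=\beta(y)$. Its \emph{graph} is the
bipartite graph with edge set
\[
\Gamma:=\{(\rho(x),\beta(x)):x\in Q_n\}.
\]
\end{definition}

This is the adjacency condition in the rook labelings of \cite{WY}. Unlike there, we
assume no relation between the labels of antipodal vertices.

\begin{theorem}\label{thm:rook}
If the graph $\Gamma$ of a rook pair contains no $K_{3,3}$, then
$(\rho(x),\beta(\bar x))\in\Gamma$ for some $x\in Q_n$.
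\end{theorem}

We first convert Lemma~\ref{lem:BU} into a statement about real subspaces, and then
show that a counterexample to the theorem violates it.

\subsection{A non-orthogonality statement.}

Let $\Hs$ be the real inner product space with orthonormal basis $(e_x)_{x\in Q_n}$.
Define
\[
\gamma_ie_x:=(-1)^{x_1+\dots+x_{i-1}}e_{x\oplus i},\qquad
\theta:=\gamma_1+\dots+\gamma_n,\qquad J:=\gamma_1\cdots\gamma_n,
\]
where $x\oplus i$ is $x$ with its $i$th coordinate changed. The $\gamma_i$ are
symmetric, square to the identity, and anticommute. Hence $\theta$, which is Huang's
matrix, is symmetric, and
\[
\theta^2=n\cdot\mathrm{id},\qquad J\theta=(-1)^{n-1}\theta J,\qquad
Je_x=\pm e_{\bar x}.
\]

Let $g:Q_n\to L$ be any function to a finite set, and let $p_a$ be the coordinate
projection onto the span of $\{e_x:g(x)=a\}$. For a word $w=(a_0,\dots,a_k)$,
$k\geq0$, of distinct letters of $L$, put
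\[
T_w:=p_{a_k}\,\theta\, p_{a_{k-1}}\,\theta\cdots\theta\, p_{a_0}.
\]
Let $M_a\subseteq\Hs$ be the sum of the images of the $T_w$ over all such words with
$a_0=a$.

\begin{proposition}\label{prop:nonorth}
For every $g:Q_n\to L$ there is $a\in L$ such that $M_a$ and $JM_a$ are not
orthogonal.
\end{proposition}

\begin{proof}
Suppose that $M_a\perp JM_a$ for all $a$. Let $[y,z]$ be an $m$-face, and let
$w=(a_0,\dots,a_k)$ and $w'=(a'_0,\dots,a'_l)$ be words as above with $k+l=m$. Denote
by $\nu(w,w';y,z)\in\F$ the parity of the number of paths $x^0,\dots,x^m$ of $[y,z]$
such that
\begin{equation}\label{eq:labels}
g(x^i)=a_i\quad(0\leq i\leq k),\qquad
g\big(\overline{x^{m-j}}\big)=a'_j\quad(0\leq j\leq l).
\end{equation}
The integer $\langle T_we_y,JT_{w'}e_{\bar z}\rangle$ is a sum of signs, one for each
walk of length $m$ from $y$ to $z$ satisfying \eqref{eq:labels}. Every such walk is a
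monotone path. Thus $\nu(w,w';y,z)=0$ if $a_0=a'_0$. More generally,
\begin{equation}\label{eq:vanish}
\nu(w,w';y,z)=0\quad\text{whenever $w$ and $w'$ have a common letter.}
\end{equation}
Indeed, if $a_i=a'_j$, fix $x^0,\dots,x^i$ and $x^{m-j},\dots,x^m$, and apply the
previous case to the face $[x^i,x^{m-j}]$ and the words $(a_i,\dots,a_k)$ and
$(a'_j,\dots,a'_l)$.

Let $C$ be the simplicial chain complex of the full simplex on $L$. For an $m$-face
$F$, let $\varphi(F)\in C_m$ be the sum of the simplices $\{g(x^0),\dots,g(x^m)\}$
over those paths of $F$ on which $g$ is injective. This is the Freudenthal
subdivision followed by a simplicial map, so $\varphi$ is a chain map. Define
\[
\Phi[y,z]:=\sum_{y\leq x\leq z}\varphi[y,x]\otimes\varphi[\bar z,\bar x]
\ \in\ C\otimes C .
\]
The cubical Alexander--Whitney diagonal $[y,z]\mapsto\sum_x[y,x]\otimes[x,z]$ is a
chain map, being the $n$th tensor power of the diagonal of an interval. The antipodal
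map is a chain map as well, and therefore so is $\Phi$. If $\tau$ exchanges the two
tensor factors, then $\Phi(\bar F)=\tau\Phi(F)$.

The coefficient of $\sigma\otimes\sigma'$ in $\Phi[y,z]$ is the sum of
$\nu(w,w';y,z)$ over all orderings $w$ of $\sigma$ and $w'$ of $\sigma'$. By
\eqref{eq:vanish}, $\Phi$ takes values in the subcomplex $K$ spanned by the
$\sigma\otimes\sigma'$ with $\sigma\cap\sigma'=\emptyset$. The involution $\tau$
permutes this basis freely.

Let $u_0:K_0\to\F$ be the linear function equal to $1$ on exactly one basis element
of each orbit. We choose linear functions $u_m:K_m\to\F$ inductively so that
$u_m(1+\tau)=u_{m-1}\partial$. The function $u_{m-1}\partial$ is $\tau$-invariant,
because $u_{m-1}(1+\tau)$ is either the augmentation or $u_{m-2}\partial$, and so
vanishes on boundaries. We may therefore let $u_m$ agree with $u_{m-1}\partial$ on
one basis element of each orbit and vanish on the other. The functions
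$\zeta_m:=u_m\circ\Phi$ contradict Lemma~\ref{lem:BU}.
\end{proof}

\subsection{An orthogonal decomposition.}

Fix a rook pair. For a value $r$ of $\rho$ and a value $b$ of $\beta$, let $f_r$ and
$k_b$ be the coordinate projections corresponding to $\rho^{-1}(r)$ and
$\beta^{-1}(b)$. Thus $(r,b)\in\Gamma$ if and only if $f_rk_b\neq0$. Write
$Df:=\theta f-f\theta$. Let $\A$ be the algebra generated by all $f_r$ and $Df_r$,
and let $\B$ be the algebra generated by all $k_b$ and $Dk_b$. Both contain the
identity and are closed under transposition. Put
\[
V_r:=\mathrm{span}(\A f_r\Hs),\qquad W_b:=\mathrm{span}(\B k_b\Hs).
\]

\begin{lemma}\label{lem:commute}
The following hold for all $r$ and $b$.
\begin{enumerate}
\item $k_b$ commutes with $\A$, $f_r$ commutes with $\B$, and
$Df_r\,Dk_b=-Dk_b\,Df_r$.
\item If $(r,b)\notin\Gamma$, then $k_bV_r=0$ and $f_rW_b=0$.
\item The orthogonal projections onto the spaces $V_r$ and $W_b$ commute with
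$\theta$, with $\A$, with $\B$, and with one another.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=f_r$ and $k=k_b$, and regard them also as functions on $Q_n$. The $(x,y)$
entry of each of the commutators $[Df,k]$ and $[Dk,f]$ is
\[
\theta_{xy}\big(f(y)-f(x)\big)\big(k(y)-k(x)\big),
\]
which is zero for a rook pair. Since $\theta^2$ is scalar, $\theta\,Df=-Df\,\theta$.
Hence
\[
0=\theta[Df,k]+[Df,k]\theta=-Df\,Dk-Dk\,Df.
\]
This proves item 1, and item 2 follows from it.

The space $V_r$ is $\A$-invariant by definition and $\B$-invariant by item 1. To see
that it is $\theta$-invariant, let $V':=\{v\in V_r:\theta v\in V_r\}$. If $v=f_rv$,
then $\theta v=(Df_r)v+f_r\theta v\in V_r$, so $f_r\Hs\subseteq V'$. The identities
$\theta f_s=Df_s+f_s\theta$ and $\theta\,Df_s=-Df_s\,\theta$ show that $V'$ is
$\A$-invariant. Thus $V'=V_r$. The same arguments apply to $W_b$.

Since $\{\theta\}\cup\A\cup\B$ is closed under transposition, the orthogonal
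projection onto any one of these spaces commutes with all of its members. That
projection therefore preserves every $V_s$ and every $W_c$. Being symmetric, it
commutes with the orthogonal projections onto them.
\end{proof}

By item 3, $\Hs$ is the orthogonal direct sum of the nonzero joint eigenspaces of
these projections, which we call \emph{blocks}. Each block $E$ is invariant under
$\theta$, $\A$ and $\B$. Define
\[
X_E:=\{r:E\subseteq V_r\},\qquad Y_E:=\{b:E\subseteq W_b\}.
\]
If $s\notin X_E$, then $E\perp V_s\supseteq f_s\Hs$, and so $f_sE=0$.

\begin{lemma}\label{lem:blocks}
Let $E$ be a block.
\begin{enumerate}
\item $X_E\times Y_E\subseteq\Gamma$.
\item Assume that $r\in X_E$ and $|X_E|\leq2$. If $v\in E$ and $f_rv=f_r\theta v=0$,
then $v=0$. The same holds for $k_b$ when $b\in Y_E$ and $|Y_E|\leq 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\in X_E$. We first observe that
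\begin{equation}\label{eq:faithful}
f_rE'\neq0\quad\text{for every nonzero $\A$-invariant subspace }E'\subseteq E.
\end{equation}
Otherwise $\langle e,Tf_ru\rangle=\langle f_rT^{\mathsf T}e,u\rangle=0$ for all
$e\in E'$, $T\in\A$ and $u\in\Hs$. Then $E'$ would be orthogonal to $V_r$, which
contains it. The analogous statement holds for $\B$.

If $b\in Y_E$, then $k_bE$ is nonzero by this analogue, and it is $\A$-invariant by
Lemma~\ref{lem:commute}. Now \eqref{eq:faithful} gives $f_rk_b\neq0$, which is item 1.

For item 2, if $X_E=\{r\}$, then $v=f_rv=0$. If $X_E=\{r,r'\}$, then $v$ and
$\theta v$ both lie in $f_{r'}\Hs$. Hence $f_sv\in\{0,v\}$ and $(Df_s)v=0$ for every
$s$. So $\R v$ is $\A$-invariant and killed by $f_r$, and \eqref{eq:faithful} forces
$v=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rook}}]
Suppose that $(\rho(x),\beta(\bar x))\notin\Gamma$ for every $x$. Take
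$g:=(\rho,\beta):Q_n\to\Gamma$ and fix $a=(r,b)\in\Gamma$. We show that
$M_a\perp JM_a$, contradicting Proposition~\ref{prop:nonorth}.

If $a'=(r',b')$ and $a''=(r'',b'')$ are distinct, then $p_{a''}\theta p_{a'}$ equals
$p_{a''}(Df_{r'})p_{a'}$ when $r'\neq r''$, and $p_{a''}(Dk_{b'})p_{a'}$ when
$b'\neq b''$. The space $U:=V_r\cap W_b$ contains $p_a\Hs$ and is invariant under $\A$
and $\B$. It therefore contains $M_a$, and it suffices to prove that $U\perp JU$.

By item 2 of Lemma~\ref{lem:commute}, every vertex $x$ in the support of a vector of
$U$ satisfies $(r,\beta(x))\in\Gamma$ and $(\rho(x),b)\in\Gamma$. Our supposition,
applied to $\bar x$ and to $x$, gives $\rho(\bar x)\neq r$ and $\beta(\bar x)\neq b$.
Thus $f_r$ and $k_b$ vanish on $JU$. Since $U$ is $\theta$-invariant and
$J\theta=\pm\theta J$, the space $JU$ is $\theta$-invariant. Every $v\in JU$ therefore
satisfies
\[
f_rv=f_r\theta v=k_bv=k_b\theta v=0.
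\]
The same equations hold for the orthogonal projection $v_E$ of $v$ to any block $E$.

The space $U$ is the sum of the blocks with $r\in X_E$ and $b\in Y_E$. For such a
block, item 1 of Lemma~\ref{lem:blocks} and the absence of $K_{3,3}$ give
$|X_E|\leq2$ or $|Y_E|\leq2$. Item 2 then gives $v_E=0$. Hence $v\perp U$.
\end{proof}

\begin{remark}\label{rem:stop1}
The hypothesis on $\Gamma$ enters only in the last paragraph. When $|X_E|\geq3$ and
$|Y_E|\geq3$, our argument does not show that $v_E$ vanishes.
\end{remark}

\section{Edge-disjoint cuts and median graphs.}

Two sets $S,T\subseteq Q_n$ \emph{cross} if $S\cap T$, $S\setminus T$, $T\setminus S$
and $Q_n\setminus(S\cup T)$ are all nonempty.

\begin{theorem}\label{thm:cuts}
Let $S_1,\dots,S_N\subseteq Q_n$ have pairwise disjoint edge boundaries. Then there
are a vertex $x$ and a path $P$ through $x$, possibly of length zero, with all its
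edges in $\bigcup_a\partial S_a$, such that:
\begin{enumerate}
\item if $S_a$ separates $x$ from $\bar x$, then $P$ has an edge in $\partial S_a$;
\item if $a\neq b$ and both $S_a$ and $S_b$ separate $x$ from $\bar x$, then they
cross.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:stop2}
We have $R(x)\cap B(\bar x)=\emptyset$ if and only if there are sets $S\subseteq T$
with $x\in S$, $\bar x\notin T$, $\partial S$ blue and $\partial T$ red. (For the
forward direction take $S=R(x)$ and $T=Q_n\setminus B(\bar x)$.) So the Feder--Subi
conjecture also asks for a vertex that is not cut off from its antipode by a nested
pair. The difference is that there, two boundaries of the same colour may share
edges. This invalidates the count \eqref{eq:count} below.
\end{remark}

A connected graph is \emph{median} if, for any three vertices, there is a unique
vertex that lies on a shortest path between each two of them. Trees, grids and
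cover graphs of distributive lattices are examples.

\begin{corollary}[Borsuk--Ulam theorem for median graphs]\label{cor:median}
Let $G$ be a finite median graph, and let $g:Q_n\to G$ send adjacent vertices to equal
or adjacent vertices. Then, for some $x$, the vertices $g(x)$ and $g(\bar x)$ lie in a
common hypercube subgraph of $G$.
\end{corollary}

\begin{proof}
Every finite median graph is an isometric subgraph of some $Q_N$ that is closed under
coordinatewise majority \cite{Mulder}. Apply Theorem~\ref{thm:cuts} to the sets
$S_a:=\{y:g(y)_a=1\}$, and let $u$ be any vertex of the smallest face of $Q_N$
containing $g(x)$ and $g(\bar x)$.

On any set of at most two coordinates, $u$ agrees with a vertex of $G$. This follows
from item 2 if the set consists of two coordinates that are free in the face, and
otherwise $g(x)$ or $g(\bar x)$ will do. If the statement holds for all sets of size
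$j\geq2$, it holds for each set of size $j+1$: take the majority of the witnesses for
three of its $j$-subsets. Hence $u\in G$, and the whole face lies in $G$.
\end{proof}

\begin{example}
The identity map of $Q_n$ shows that the cube in Corollary~\ref{cor:median} may have
to be $n$-dimensional. The map from $Q_1$ onto the two ends of a path with three
vertices shows that the Lipschitz constant $1$ cannot be replaced by $2$.
\end{example}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cuts}}]
Let $g_a$ be the indicator function of $S_a$, let $g'_a(x):=g_a(\bar x)$, and put
$h_a:=g_a-g'_a$. If all the $h_a$ vanish at some $x$, take the trivial path at $x$.
Assume from now on that this does not happen.

Extend these functions to $Q_{n+1}$ by ignoring the last coordinate, and define
\[
\eta(x):=(2x_{n+1}-1)\Big(x_1+\dots+x_n-\frac n2\Big),\qquad
\varepsilon:=\frac1{50nN},\qquad
v_a(x):=h_a(x)\big(1+\varepsilon^a\eta(x)\big).
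\]
We have $\eta(\bar x)=\eta(x)$ and $\frac12\leq1+\varepsilon^a\eta\leq\frac32$. So
$v=(v_1,\dots,v_N)$ is nowhere zero and $v(\bar x)=-v(x)$. Let $P=(x^0,\dots,x^s)$ and
$c_0,\dots,c_s$ be given by Lemma~\ref{lem:critical} for $Q_{n+1}$.

\smallskip\noindent
\textbf{Step 1: the rank count is tight.}
Call $a$ \emph{active} if $h_a(x^i)\neq0$ for some $i$, and \emph{essential} if
$c_ih_a(x^i)\neq0$ for some $i$. The rank is $s$, so at least $s$ indices are active.
If $a$ is essential, then $h_a$ takes both values $\pm1$ on $P$. If $a$ is active but
not essential, then $h_a$ vanishes at both ends of $P$, since $c_0,c_s>0$. In either
case the total variation of $h_a$ along $P$ is at least $2$. Writing $\Delta_i$ for
the increment over the $i$th step, and using that the boundaries are disjoint, we get
\begin{equation}\label{eq:count}
2s\leq\sum_{a}\sum_{i=1}^s|\Delta_ih_a|
\leq\sum_{i=1}^s\sum_a\big(|\Delta_ig_a|+|\Delta_ig'_a|\big)\leq2s.
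\end{equation}
Equality holds throughout. Each step therefore changes exactly one of the $g_a$ and
exactly one of the $g'_a$. In particular, $P$ never changes the last coordinate. We
may regard it as a path in $Q_n$ with all edges in $\bigcup_a\partial S_a$. Moreover,
$\eta$ is strictly monotone along $P$, with increments of absolute value $1$.

For each active $a$, the pair $g_a,g'_a$ undergoes exactly two changes in total, say
at steps $p(a)\leq q(a)$. For the other indices there are no changes. More precisely:
\begin{itemize}
\item If $a$ is essential, then $h_a(x^i)$ equals $h_a(x^0)\neq0$ for $i<p(a)$, is
zero for $p(a)\leq i<q(a)$, and equals $-h_a(x^0)$ for $i\geq q(a)$. Each of $g_a$ and
$g'_a$ changes exactly once.
\item If $a$ is active but not essential, then $h_a(x^i)\neq0$, and hence $c_i=0$, for
$p(a)\leq i<q(a)$.
\end{itemize}
Form a multigraph on $\{1,\dots,s\}$ with one edge $\{p(a),q(a)\}$ for each active
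$a$. It is $2$-regular, loops counting twice, so it is a disjoint union of cycles.

\smallskip\noindent
\textbf{Step 2: the choice of $x$.}
Put $\lambda_i:=c_0+\dots+c_{i-1}-\frac12$ for $0\leq i\leq s+1$. This sequence is
nondecreasing and runs from $-\frac12$ to $\frac12$. Choose $k$ with
$\lambda_k\leq0<\lambda_{k+1}$, and let $x:=x^k$. Since $c_k>0$, every $a$ with
$h_a(x)\neq0$ is essential. This proves item 1.

If $a$ is active but not essential, then $\lambda_{p(a)}=\lambda_{q(a)}$. If $a$ is
essential, the $a$th coordinate of $\sum_ic_iv(x^i)=0$ reads
\[
\Big(\frac12+\lambda_{p(a)}\Big)(1+\varepsilon^a\eta')
=\Big(\frac12-\lambda_{q(a)}\Big)(1+\varepsilon^a\eta''),
\]
where $\eta'$ and $\eta''$ are the $c$-weighted averages of $\eta(x^i)$ over $i<p(a)$
and over $i\geq q(a)$. Monotonicity gives $1\leq|\eta''-\eta'|\leq n$. As
\[
\lambda_{p(a)}+\lambda_{q(a)}
=\Big(\frac12-\lambda_{q(a)}\Big)\frac{\varepsilon^a(\eta''-\eta')}{1+\varepsilon^a\eta'},
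\]
we obtain, for every essential $a$,
\begin{equation}\label{eq:scale}
\frac23\Big(\frac12-\lambda_{q(a)}\Big)\varepsilon^a
\leq|\lambda_{p(a)}+\lambda_{q(a)}|\leq2n\varepsilon^a.
\end{equation}
Thus, across the edge $a$ of the multigraph, $|\lambda|$ changes by at most
$2n\varepsilon^a$, and it does not change at all if $a$ is not essential.

\smallskip\noindent
\textbf{Step 3: separating sets change on different scales.}
We claim that if $h_a(x)\neq0$, then
\begin{equation}\label{eq:both}
\frac{\varepsilon^a}{24}\leq|\lambda_i|\leq2n\varepsilon^a
\qquad\text{for }i\in\{p(a),q(a)\}.
\end{equation}
Since $k<p(a)$ or $k\geq q(a)$, the numbers $\lambda_{p(a)}$ and $\lambda_{q(a)}$ are
both positive or both nonpositive. The upper bound follows from \eqref{eq:scale}.

Let $Z$ be the cycle containing the edge $a$. At all vertices of $Z$ we then have
$|\lambda|\leq2nN\varepsilon<\frac14$. Let $b\leq a$ be the least essential index on
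$Z$. By \eqref{eq:scale}, $|\lambda|\geq\varepsilon^b/12$ at one end of the edge $b$.
Deleting that edge leaves $Z$ connected, and the total change of $|\lambda|$ over the
remaining edges is at most $2nN\varepsilon^{b+1}=\varepsilon^b/25$. Hence
$|\lambda|\geq\varepsilon^b/24\geq\varepsilon^a/24$ everywhere on $Z$. This proves
\eqref{eq:both}.

\smallskip\noindent
\textbf{Step 4: crossing.}
Let $a<b$ with $h_a(x)\neq0$ and $h_b(x)\neq0$. The steps $i$ with
$|\lambda_i|\leq2n\varepsilon^b$ form a subpath $P'$ of $P$. By \eqref{eq:both}, it
includes the steps $p(b)$ and $q(b)$. By monotonicity of $\lambda$, it therefore
includes step $k$ or step $k+1$, and so passes through $x$. Since
$2n\varepsilon^b<\varepsilon^a/24$, it includes neither $p(a)$ nor $q(a)$.

On $P'$, the functions $g_a$ and $g'_a$ are thus constant with different values,
while each of $g_b$ and $g'_b$ takes both values. So $(g_a,g_b)$ takes all four values
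on the vertices of $P'$ and their antipodes. This means that $S_a$ and $S_b$ cross.
\end{proof}

\section{Applications to paths with one colour change.}\label{sec:main}

The next example compares conditions (1) and (2) with each other and with the bound on
cycle lengths in \cite{Soltesz}.

\begin{example}\label{ex:blocks}
Split the coordinates into $d$ groups of size $m\geq4$, and let $\ell_j(x)$ be the
number of ones of $x$ in group $j$. Colour an edge in group $j$ red if the smaller
value of $\ell_j$ at its ends is even, and blue otherwise. The red components are
products of slabs $\{2i\leq\ell_j\leq2i+1\}$, and the blue components are products of
slabs $\{2i-1\leq\ell_j\leq2i\}$. The sets $\{\ell_j\geq2i\}$ show that (2) always
holds.

For $d=2$, the intersection graph of the components is a piece of the square lattice.
So (1) holds, although the graph has arbitrarily long cycles as $m$ grows. For $d=2t$
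it has no twins and contains $K_{2^t,2^t}$, so (1) fails when $t\geq2$.
\end{example}

\begin{proof}[\textbf{Proof of the Main Theorem}]
In each case we verify \eqref{eq:goal}.

(1) Let $\rho(x)$ and $\beta(x)$ be the twin classes of $R(x)$ and $B(x)$. This is a
rook pair. If one member of a red class meets one member of a blue class, then every
member of the first meets every member of the second. Hence $\Gamma$ contains no
$K_{3,3}$, and the vertex given by Theorem~\ref{thm:rook} satisfies \eqref{eq:goal}.

(2) Take $x$ and $P$ from Theorem~\ref{thm:cuts}. All edges of $P$ are blue, so
$P\subseteq B(x)$. Suppose that $B(x)$ and $R(\bar x)$ are disjoint, and let $S_a$
separate them. Then $S_a$ separates $x$ from $\bar x$, but $P$ lies entirely on one
side of $S_a$. This contradicts item 1 of the theorem. Hence \eqref{eq:goal} holds at
$\bar x$.

(3) We may assume that $R(x)\neq R(\bar x)$ for all $x$. In the space with one basis
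vector $e_R$ for each red component $R$, put $v(x):=e_{R(x)}-e_{R(\bar x)}$, and apply
Lemma~\ref{lem:critical}. The $s+1$ vectors $v(x^i)$ have rank $s$, so their linear
dependency is unique up to scaling, and it is nonnegative.

If a step were red, its antipodal edge would be red too, and two consecutive vectors
would be equal. That would be a dependency with coefficients of both signs. So the
path is blue. The coordinate $R(\overline{x^0})$ of $v(x^0)$ is negative and $c_0>0$,
so this coordinate of some $v(x^i)$ is positive. Then
$x^i\in R(\overline{x^0})\cap B(x^0)$.
\end{proof}

The following question is equivalent to the full conjecture of Feder and Subi.

\begin{question}
Does Theorem~\ref{thm:rook} hold with no assumption on $\Gamma$?
\end{question}

\appendix

\section{Proofs from Section~\ref{sec:prelim}.}\label{app}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:BU}}]
Let $H_m$ be the sum of the $m$-faces whose fixed bits, read from left to right, are
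$0,1,0,1,\dots$. The coefficient of an $(m-1)$-face in the boundary of $H_m$ counts
the ways to delete one of its fixed bits and leave such a string. If its string of
fixed bits is alternating, exactly one deletion works. If the string has two equal
adjacent bits, one of these two must be deleted, and both choices give the same
result. Hence the boundary of $H_m$ is $H_{m-1}+\bar H_{m-1}$ for $1\leq m\leq n$.

Suppose that the $\zeta_m$ exist, and extend them linearly. Then
\[
\zeta_m(H_m+\bar H_m)=\zeta_{m-1}(H_{m-1}+\bar H_{m-1})\qquad(1\leq m\leq n).
\]
This common value is $1$ because $H_0$ is a single vertex. It is also $0$ because
$H_n=\bar H_n$ is the whole cube, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:critical}}]
Call a monotone path with $m$ steps \emph{critical} if its $m+1$ vectors have rank $m$
and contain $0$ in their convex hull. On a shortest critical path, the coefficients of
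both ends in the dependency are positive, since an end with coefficient zero could be
removed. It thus suffices to derive a contradiction from the assumption that no path
is critical.

Choose generic linear forms $\ell_1,\dots,\ell_{n+1}$ on $\R^d$, so that
$L_j:=(\ell_1,\dots,\ell_j)$ has rank $\min(j,\dim U)$ on each of the finitely many
subspaces $U$ spanned by values of $v$. In particular,
\begin{equation}\label{eq:generic}
L_j\text{ is injective on every such $U$ with }\dim U\leq j.
\end{equation}
For values $u_0,\dots,u_m$ of $v$, let $\alpha_m(u_0,\dots,u_m)\in\F$ be $1$ if some
nonnegative combination $u$ of them satisfies $L_mu=0$ and $\ell_{m+1}(u)=1$, and $0$
otherwise. Then $\alpha_0(u_0)+\alpha_0(-u_0)=1$. We claim that the vectors of every
monotone path with $m\geq1$ steps satisfy
\begin{equation}\label{eq:local}
\sum_{i=0}^m\alpha_{m-1}(u_0,\dots,\widehat{u_i},\dots,u_m)
=\alpha_m(u_0,\dots,u_m)+\alpha_m(-u_0,\dots,-u_m).
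\end{equation}

If their rank is at most $m-1$, all terms vanish by \eqref{eq:generic}. Otherwise $0$
is not in their convex hull, as the path is not critical. The $m\times(m+1)$ matrix
$A$ with columns $L_mu_i$ has rank $m$, so
\[
I:=\{c\in\R^{m+1}:c\geq0,\ Ac=(0,\dots,0,1)^{\mathsf T}\}
\]
is a closed convex subset of a line. By \eqref{eq:generic}, a point of $I$ has at most
one zero coordinate, and if $c_i=0$, the other $m$ vectors are independent. In that
case the line is transverse to $\{c_i=0\}$, the point is an endpoint of $I$, and $I$
is not a single point. So the left side of \eqref{eq:local} counts the endpoints of
$I$. It is odd exactly when $I$ is a ray.

If $\ker A$ contains no nonzero $c\geq0$, then $I$ is bounded and both terms on the
right vanish. If it contains such a $c$, then $u:=\sum c_iu_i$ is nonzero and
$L_mu=0$. By \eqref{eq:generic}, all $c_i$ are positive and $\ell_{m+1}(u)\neq0$. Thus
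$I$ is a ray and, as $\ker A$ is one-dimensional, exactly one term on the right is
$1$. This proves \eqref{eq:local}.

Finally, let $\zeta_m(F)$ be the sum of $\alpha_m(v(x^0),\dots,v(x^m))$ over the paths
of the $m$-face $F$. The paths of $\bar F$ are the reversed antipodes of the paths of
$F$, and $\alpha_m$ is symmetric in its arguments. Summing \eqref{eq:local} over the
paths of $F$, and using the cancellation described in Section~\ref{sec:prelim}, we see
that the $\zeta_m$ satisfy the identities in Lemma~\ref{lem:BU}. This is the desired
contradiction.
\end{proof}

\end{document}
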